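\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\oa}{\mathfrak o}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\U}{{\rm U}}
\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title{\Large\bf Weight bases of Gelfand--Tsetlin type for\\
orthogonal and symplectic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a weight basis, labelled by Gelfand--Tsetlin-type patterns, in
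every finite-dimensional irreducible representation (of type 1) of the
Drinfeld--Jimbo algebra $\U_q(\g)$, where $\g$ is of type $B$, $C$ or $D$ and
$q$ is not a root of unity. Closed formulas are given for the action of all
Chevalley generators. They are defined on every pattern and remain valid at
$q=1$. This extends Molev's theorem for $\oa(2n+1)$ to the quantum case and
removes from it the need to pass through generic highest weights. The same
construction applies to the Lie superalgebra $\osp(1|2n)$ and to its quantization.
\end{abstract}

\section{Introduction}

In this paper we write down representation matrices for the quantized
enveloping algebras $\U_q(\g_n)$, where $\g_n$ is $\oa(2n+1)$, $\spa(2n)$ or
$\oa(2n)$. For each dominant integral weight $\la$ the irreducible module
$V(\la)$ is given a weight basis consistent with the chain
\begin{equation}\label{chain}
\U_q(\g_1)\subset\U_q(\g_2)\subset\dots\subset\U_q(\g_n),
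\end{equation}
and the action of every Chevalley generator on every basis vector is expressed
as an explicit sum of products of $q$-numbers.

For $q=1$ the problem goes back to Gelfand and Tsetlin, who solved it for the
general linear and the orthogonal Lie algebras \cite{gt1,gt2}. Their basis in
the orthogonal case does not consist of weight vectors. Weight bases for the
types $C$, $D$ and $B$ were found by Molev in \cite{m:c}, \cite{m:d} and
\cite{m:b}, respectively; see also the survey \cite{m:s}, and \cite{my} for
related monomial bases. He separated the multiplicities in the reduction
$\g_n\downarrow\g_{n-1}$ by means of twisted Yangians and Mickelsson algebras.
In the main theorem of \cite{m:b} the simple root vectors $F_{k-1,k}$ are
described indirectly, through an expression in auxiliary operators which is
undefined on some patterns. One has to compute with generic parameters first
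and specialize afterwards.

For quantum groups, the formulas of type $A$ are due to Jimbo \cite{j} and to
Ueno, Takebayashi and Shibukawa \cite{uts}. The orthogonal formulas of \cite{gt2}
deform to the nonstandard algebra $\U'_q(\oa(N))$, see \cite{gi}, which is not
the Drinfeld--Jimbo algebra. For the latter, matrix elements in some families of
representations of $\U_q(\oa(5))$ were found by Abdesselam, Arnaudon and
Chakrabarti \cite{aac}, and Ashton and Mudrov \cite{am} constructed generators of
the Mickelsson algebras for the chain \eqref{chain}. Recently Watanabe \cite{w}
used quantum symmetric pairs to match orthogonal patterns with
Kashiwara--Nakashima tableaux. We are not aware of earlier closed formulas for
the matrix elements in an arbitrary $V(\la)$ for $\U_q(\g_n)$.

Our method is to build the module directly. We realize each multiplicity space
as a subquotient of a polynomial ring and define raising and lowering operators
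on this ring by a residue formula. The operators depend holomorphically on the
highest weights, so their relations need only be checked at generic points.
The Chevalley generators are sums of products of two such operators, acting in
adjacent multiplicity spaces, and their commutators are evaluated by the residue
theorem.

Two ideas are taken from \cite{m:c,m:d,m:b}: basis vectors are produced by
evaluating a commuting family of operators along arithmetic progressions, and
generators are decomposed into products of raising and lowering operators.
The operator $A(u)$ below is modelled on the algebraic Bethe ansatz for
Sklyanin's reflection algebra \cite{s}. The residue formula and the
symmetrization argument in Proposition~\ref{prop:rel} are modelled on the vertex
operators of the XXZ chain \cite{jkkkm}. All the properties of these operators
that we need are proved here.

In Section~\ref{sec:osp} a small change in the formulas gives the
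finite-dimensional irreducible representations of $\osp(1|2n)$ and their
$q$-analogues; for $n=2$ monomial bases of these were recently constructed in
\cite{ch}. We make no claim that our bases are orthogonal. The problem stated
in \cite{m:s}, of finding a natural basis which is both a weight basis and
orthogonal, is not solved here.

\section{A basis for orthogonal and symplectic quantum groups}

Let $\g_n$ be $\oa(2n+1)$ (type $B$), $\spa(2n)$ (type $C$) or $\oa(2n)$ with
$n\ge2$ (type $D$). Weights are written as
$\omega=\omega_1\ve_1+\dots+\omega_n\ve_n$ with the $\ve_k$ orthonormal. The
simple roots are $\alpha_k=\ve_k-\ve_{k-1}$ for $k\ge2$, and $\alpha_1=\ve_1$,
$2\ve_1$ or $\ve_1+\ve_2$, respectively. Fix $\hbar\in\C$ such that $q=e^\hbar$
is not a root of unity and set
\[
q^x=e^{\hbar x},\qquad \varkappa=q-q^{-1},\qquad [x]=(q^x-q^{-x})/\varkappa .
\]
We also allow $\hbar=0$, in which case $q=1$ and $[x]=x$.

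\subsection{Main theorem}

A weight module over $\U_q(\g_n)$ is a space $V=\bigoplus V_\omega$ with
operators $E_k$ and $F_k$ of weights $\alpha_k$ and $-\alpha_k$ which satisfy
\begin{equation}\label{def}
E_kF_l-F_lE_k=\delta_{kl}\,[(\alpha_k,\omega)]\qquad\text{on } V_\omega,
\end{equation}
together with the quantum Serre relations. (In types $B$ and $C$ this differs
from the customary normalization by a rescaling of $E_1$.) The dominant integral
weights are the $\la=(\la_1,\dots,\la_n)$ with
\[
0\le\la_1\le\dots\le\la_n\quad\text{(types $B$, $C$)},\qquad
|\la_1|\le\la_2\le\dots\le\la_n\quad\text{(type $D$)},
\]
where the $\la_i$ are all integers or, in types $B$ and $D$, all in
$\frac12+\ZZ$. The irreducible module $V(\la)$ with highest weight $\la$ has the
same dimension as for $q=1$; see \cite{apw} and \cite[Section~10.1]{cp}.

A {\it pattern\/} $\Lambda$ associated with $\la$ consists of numbers
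$\la_{ki},\la'_{ki}\in\la_1+\ZZ$ for $1\le i\le k\le n$, and of numbers
$\sigma_1,\dots,\sigma_n$, which belong to $\{0,1\}$ in type $B$ and are zero
otherwise. We require that $\la_{ni}=\la_i$, that
\begin{gather*}
\la'_{k1}\le\la_{k1}\le\la'_{k2}\le\la_{k2}\le\dots\le\la'_{kk}\le\la_{kk},\\
\la'_{k1}\le\la_{k-1,1}\le\la'_{k2}\le\dots\le\la_{k-1,k-1}\le\la'_{kk},
\end{gather*}
and that the following conditions hold.
\begin{itemize}
\item Types $B$, $C$: $\la'_{k1}\ge0$, and $\la'_{k1}\ge\sigma_k$ if the $\la_i$
are integers.
\item Type $D$: $\la'_{11}=\la_{11}$, and
$\la'_{k1}=\min\{\la_{k1},\la_{k-1,1}\}$, $\la'_{k1}+\la'_{k2}\ge0$ for $k\ge2$.
\end{itemize}
Up to the sign of the entries and the labelling, these are the patterns of
\cite{m:c,m:d,m:b}. By Zhelobenko's branching rules \cite{z}, their number is
$\dim V(\la)$.

Define a number $\rho$ and functions $f,g$ with $f(u)g(u)=[2u]$ by the table
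\[
\begin{array}{c|ccc}
 &\rho&f(u)&g(u)\\ \hline
B&1/2&[u]&q^u+q^{-u}\\
C&1&[2u]&1\\
D&0&1&[2u]
\end{array}
\]
and put $l_{ki}=\la_{ki}+i-1+\rho$ and $l'_{ki}=\la'_{ki}+i-1+\rho$. We cut a
pattern into $n$ {\it levels}. When the level $k$ is understood, we write
\[
l_i=l_{ki},\qquad m_i=l_{k-1,i}\ \ (i<k),\qquad m_k=l_k,\qquad
\ga_i=l'_{ki},\qquad\sigma=\sigma_k,
\]
and call $(l,m,\sigma)$ the {\it frame\/} of the level. Let $I=\{1,\dots,k\}$ in
types $B$, $C$ and $I=\{2,\dots,k\}$ in type $D$, where $\ga_1=\min\{l_1,m_1\}$
is determined by the frame. The conditions on $\ga=(\ga_i)_{i\in I}$ become
\begin{equation}\label{walls}
\ga_i^-<\ga_i\le\ga_i^+,\qquad i\in I,
\end{equation}
where $\ga_i^+=\min\{l_i,m_i\}$ and $\ga_i^-=\max\{l_{i-1},m_{i-1}\}$, with two
exceptions. In type $D$ we put $\ga_2^-=\max\{|l_1|,|m_1|\}$. In types $B$, $C$
we put $\ga_1^-=l_0$, where $l_0=\sigma-1/2$ in type $B$ with integer $\la_i$,
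and $l_0=0$ otherwise.

A frame is {\it admissible\/} if \eqref{walls} has a solution. Denote by $M$ the
space with the basis $\{\xi_\ga\}$ labelled by the solutions, and set $\xi_\ga=0$
for other $\ga$. To a frame we also attach the list of numbers
\[
a=(l_1,\dots,l_k,m_1,\dots,m_{k-1}),
\]
modified as follows. In type $B$ we append the entry $\sigma-1/2$. In type $D$ we
replace $l_1,m_1$ by $\max\{l_1,m_1\}$, $-\min\{l_1,m_1\}$; for $k=1$ the list
is $(-l_1)$.

A {\it move\/} of a frame changes one of $l_1,\dots,l_k,m_1,\dots,m_{k-1}$ by
$\pm1$ or, in type $B$, replaces $\sigma$ by $1-\sigma$. It changes exactly one
entry $t$ of the list $a$, and it changes it by $\pm1$. Let $P(u)$ be $f(u)$
times the product of the $[u+a_s]$ over the other entries $a_s$ of the list. Set
\[
R_i=P(-\ga_i)\prod_{s\ne i}\frac{[\ga_i+\ga_s]}{[\ga_i-\ga_s]},\qquad
L_i(\ga)=\prod_{s\ne i}
\frac{[t-\ga_s][t+\ga_s-1]}{[\ga_i-\ga_s][\ga_i+\ga_s-1]},
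\]
where all indices run over $I$. With the move we associate two maps
$\psi^\pm:M\to\overline M$, the bar referring to the new frame. If $t$ is
replaced by $t+1$, then
\begin{equation}\label{up}
\psi^-\xi_\ga=\bar\xi_\ga,\qquad
\psi^+\xi_\ga=\sum_iR_i\,\bar\xi_{\ga+\delta_i}.
\end{equation}
If $t$ is replaced by $t-1$, then
\begin{equation}\label{down}
\begin{split}
\psi^-\xi_\ga&=\sum_iL_i(\ga)\,\bar\xi_{\ga-\delta_i},\\
\psi^+\xi_\ga&=P(t)\prod_i\frac{[t-\ga_i]}{[t+\ga_i]}\;\bar\xi_\ga
+\sum_{i:\ \ga_i<\ga_i^+}\frac{[\ga_i-t]}{[\ga_i+t]}\,R_i
\sum_sL_s(\ga+\delta_i)\,\bar\xi_{\ga+\delta_i-\delta_s}.
\end{split}
\end{equation}
Here $\delta_i$ is the $i$-th unit vector. By \eqref{walls} the $\ga_i$, $i\in I$,
are distinct and at least $1/2$, and $t+\ga_i>0$. So no denominator vanishes.

Finally, let $k\ge2$. The levels $k$ and $k-1$ share the row
$(m_1,\dots,m_{k-1})$. For $1\le j\le k-1$ let the move $j$ be
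$m_j\mapsto m_j-1$ and the move $-j$ be $m_j\mapsto m_j+1$, and set
$x_{\pm j}=\pm m_j$. In type $B$ there is one more move, $j=0$, which changes
both $\sigma_k$ and $\sigma_{k-1}$; we set $x_0=1/2$. Each move $j$ is a move of
both frames, and we denote the corresponding maps by $\psi_j^\pm$. Put
\begin{equation}\label{cj}
c_j=g(x_j)\prod_{i\ne j}\frac1{[x_j-x_i]},
\end{equation}
where $i$ runs over the other moves. In type $D$ the factor $g(x_j)$ is to be
cancelled against $[x_j-x_{-j}]$. For a pattern $\Lambda$ let $\zeta_\Lambda$ be
the tensor product of the vectors $\xi_\ga$ of its levels $n,n-1,\dots,1$.

\begin{thm}\label{thm:main}
Suppose that $q$ is not a root of unity or that $q=1$. The module $V(\la)$ has a
basis $\{\zeta_\Lambda\}$, labelled by the patterns associated with $\la$, with the
following properties. The weight $\omega$ of $\zeta_\Lambda$ is given by
\begin{equation}\label{wt}
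\omega_k=2\sum_{i=1}^k\la'_{ki}-\sum_{i=1}^k\la_{ki}
-\sum_{i=1}^{k-1}\la_{k-1,i}-\sigma_k .
\end{equation}
For $k\ge2$ the generators act on the levels $k$ and $k-1$, taken in this order, by
\begin{equation}\label{EF}
E_k=-\sum_jc_j\,\psi_j^+\ot\psi_j^-,\qquad
F_k=\sum_jc_j\,\psi_j^-\ot\psi_j^+ .
\end{equation}
The sums are over the moves $j$ which lead to admissible frames, and $c_j$ is
finite for each of them. The remaining generators act as follows.
\begin{itemize}
\item[$B$:] $E_1=-g(1/2)\,\psi_0^+$ and $F_1=\psi_0^-$ on the level $1$, where
$0$ is the move which changes $\sigma_1$.
\item[$C$:] $E_1\xi_\ga=\dfrac{[2\ga][2l-2\ga]}{[2]}\,\xi_{\ga+1}$ and
$F_1\xi_\ga=\xi_{\ga-1}$ on the level $1$, where $l=l_{11}$ and $\ga=l'_{11}$.
\item[$D$:] $E_1=-\psi^+_{-1}$ and $F_1=\psi^-_1$ on the level $2$, the
one-dimensional spaces of the level $1$ being identified with $\C$.
\end{itemize}
\end{thm}

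The proof occupies Sections~\ref{sec:op}--\ref{sec:com}. Until its last step we
assume that $q\ne1$.

\medskip
\noindent{\it Remark.} For $q=1$ in type $B$, the $E_k$ are multiples of the
elements $F_{k-1,k}$ of \cite{m:b}. The example given there in which the
auxiliary operators are undefined is $n=1$, $\la=(1/2)$ in our conventions. Here
the basis consists of a vector $\xi$ with $\sigma_1=0$ and of $\xi'=F_1\xi$, and
\eqref{down} gives $E_1\xi'=[1/2]\,\xi$ directly. We neither use nor prove that
for $q=1$ our basis vectors are proportional to those of \cite{m:b}.

\subsection{Raising and lowering operators}\label{sec:op}

Fix $r\ge1$ and let $\Pc=\C[B_0,\dots,B_{r-1}]$, graded by degree. Set
\[
B(u)=\sum_{s=0}^{r-1}B_s\,[u-\tfrac12]^{2s},\qquad
\beta_v(u)=\frac{[u-v+1][u+v]}{[u-v][u+v-1]} .
\]
Then $B(1-u)=B(u)$ and $\beta_{1-v}=\beta_v$. Note also that
$[u-v][u+v-1]=[u-\frac12]^2-[v-\frac12]^2$.

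Fix a constant $C\ne0$. For $b\in\C^{2r+1}$ let $\Pc(b)$ be a copy of $\Pc$ and put
$\phi_b(u)=C\prod_j[u-b_j]$. A {\it monomial\/} is an element
$\eta=B(v_1)\cdots B(v_d)$ of $\Pc(b)$, taken together with this factorization.
Its {\it function\/} is
\[
\phi(u)=\phi_b(u)\,\beta_{v_1}(u)\cdots\beta_{v_d}(u).
\]
The monomials with generic $v_s$ span $\Pc(b)$. For such a monomial put
\begin{equation}\label{A}
A(u)\,\eta=\frac{\phi(u)}{[2u]}\,\eta+B(u)\sum_{s=1}^d\ \sum_{w=v_s,\,1-v_s}
\frac{\phi_b(w)}{[w-u][2w-1]}\prod_{p\ne s}\beta_{v_p}(w)B(v_p).
\end{equation}

\begin{lem}\label{lem:A}
Formula \eqref{A} defines a degree-preserving linear operator on $\Pc(b)$. On the
component of degree $d$, the operator $[2u]A(u)$ is a Laurent polynomial in $q^u$
and the $q^{b_j}$. It equals the scalar $\phi_b(u)$ when $[2u]=0$, and its leading
term as $q^{\pm u}\to\infty$ is that of $q^{\pm2d}\phi_b(u)$.
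\end{lem}

\begin{proof}
The right-hand side of \eqref{A} is rational in the $q^{2v_s}$, symmetric in the
$v_s$, and invariant under $v_s\mapsto1-v_s$. So it is a symmetric rational
function of the variables $z_s=[v_s-\frac12]^2$. These symmetries rule out the
possible simple poles at $[2v_s-1]=0$ and at $z_s=z_p$. At $v_s=u$ the pole of the
first term cancels that of the summand $w=v_s$. Hence we have a polynomial in the
$z_s$. As $z_s\to\infty$, all the factors $\beta$ stay bounded, while $B(v_s)$ and,
for $w=v_s,1-v_s$, the fraction $\phi_b(w)/([w-u][2w-1])$ are $O(z_s^{r-1})$. So
the degree in each $z_s$ is at most $r-1$. Comparing the coefficients of the
monomials in the $z_s$ now defines $A(u)$ on the products $B_{i_1}\cdots B_{i_d}$.

The same cancellation shows that $[2u]A(u)$ has no poles in $u$. If $[2u]=0$ then
$\beta_v(u)=1$. Finally, $\beta_v(u)\to q^{\pm2}$ as $q^{\pm u}\to\infty$, and
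$[2u]$ times the double sum term in \eqref{A} is $O(q^{\pm(2r-1)u})$.
\end{proof}

Put $b_{-j}=-b_j$ and $\delta_{-j}=-\delta_j$. For $j=\pm1,\dots,\pm(2r+1)$ define
maps $\psi_j^\pm:\Pc(b)\to\Pc(b-\delta_j)$ by
\begin{equation}\label{psi}
\begin{aligned}
\psi_j^-&=1,&\qquad \psi_j^+&=B(b_j)^{-1}A(b_j)&\qquad&\text{if } j>0,\\
\psi_j^-&=B(b_j),&\psi_j^+&=A(b_j)&&\text{if } j<0.
\end{aligned}
\end{equation}
We call $b_j$ the {\it parameter\/} of $\psi_j^\pm$. For $j>0$ the first term in
\eqref{A} vanishes at $u=b_j$, so that the division by $B(b_j)$ is possible. For
$j<0$ the number $\phi_b(b_j)$ contains the factor $[2b_j]$. Thus both maps,
defined at first for generic $b$, extend holomorphically to all $b$. If $\eta$ is
a monomial with function $\phi$, then in both cases
\begin{equation}\label{fn}
\psi_j^-\eta\quad\text{is a monomial with function}\quad
\phi(u)\,\frac{[u-b_j+1]}{[u-b_j]} .
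\end{equation}

We normalize residues by $\Res_{w=x}[w-x]^{-1}=1$. In sums of residues, points
which are congruent modulo $\pi\sqrt{-1}/\hbar$ are counted once.

\begin{lem}\label{lem:res}
Let $\eta=B(v_1)\cdots B(v_d)$ be any monomial, with function $\phi$. Suppose
that none of the points $x$, $v_s$, $1-v_s$ is a zero of $[2w]$. Set
\[
\Sigma(x)=\sum\Res_w\frac{\phi(w)}{[2w][w-x]\,B(w)},
\]
summed over these points. Then $A(x)\eta=\Sigma(x)B(x)\eta$, and if $x=b_j$ then
$\psi_j^+\eta=\Sigma(x)\,\psi_j^-\eta$.
\end{lem}

\begin{proof}
For generic data this restates \eqref{A} and \eqref{psi}. In general, give the
$B_s$ numerical values such that $B(w)$ does not vanish at the points in question.
Then $\Sigma(x)$ is an integral over small circles around them, so it is
continuous in $x$, $b$ and the $v_s$.
\end{proof}

Introduce the following operator, which is regular at $u=1/2$:
\[
\wt A(u)=\frac{[2-2u]A(1-u)-A(u)}{[1-2u]} .
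\]

\begin{prop}\label{prop:rel}
Let $i\ne\pm j$, and put $x=b_i$, $y=b_j$. On $\Pc(b)$ we have
\begin{gather}
\psi_i^-\psi_j^-=\psi_j^-\psi_i^-,\qquad
\psi_i^+\psi_j^+=\psi_j^+\psi_i^+,\label{r1}\\
[x-y]\,\psi_i^+\psi_j^-=[x-y+1]\,\psi_j^-\psi_i^+-\psi_i^-\psi_j^+,\label{r2}\\
\psi_j^+\psi_j^-=\psi_j^-\psi_j^+,\label{r3}\\
\psi_{-j}^-\psi_j^+=A(y),\qquad \psi_{-j}^+\psi_j^-=\wt A(y).\label{r4}
\end{gather}
The relations \eqref{r4} are identities between meromorphic functions of $b$.
\end{prop}

\begin{proof}
We may take $b$ generic and apply both sides to a generic monomial $\eta$ with
function $\phi$. The first relations in \eqref{r1} and \eqref{r4} follow from
\eqref{psi}, since $\psi_{-j}^\pm$ has the parameter $1-y$ on $\Pc(b-\delta_j)$.

Let $p$ be any index and let $z$ be the parameter of $\psi_p^\pm$ on
$\Pc(b-\delta_j)$. By \eqref{fn} and Lemma~\ref{lem:res}, together with the identity
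\[
\frac{[w-y+1]}{[w-y][w-z]}=\frac{[z-y+1]}{[z-y]}\,\frac1{[w-z]}
-\frac1{[z-y]}\,\frac1{[w-y]},
\]
we have
\[
[z-y]\,\psi_p^+\psi_j^-\eta=
\big([z-y+1]\,\Sigma(z)-\Sigma(y)\big)\,\psi_p^-\psi_j^-\eta ,
\]
where $\Sigma$ refers to $\eta$. For $p=i,j,-j$ we have $z=x$, $y-1$, $1-y$,
respectively. This gives \eqref{r2}, \eqref{r3} and the second relation in
\eqref{r4}.

It remains to show that $\psi_i^+$ and $\psi_j^+$ commute. Let $S$ be the set of
poles of the function $\phi(w)/([2w][w-x][w-y])$ among the points
$x,y,v_s,1-v_s$. They are simple; let $\tau(w)$ be the residue at $w\in S$. Then
\[
\psi_j^+\eta=\sum_{w\in S}\tau(w)\,[w-x]\,\frac{\psi_j^-\eta}{B(w)} .
\]
In each nonzero summand, $\psi_j^-\eta/B(w)$ is a monomial whose function is that
in \eqref{fn} divided by $\beta_w(u)$. A second application of
Lemma~\ref{lem:res} gives
\[
\psi_i^+\psi_j^+\eta=\psi_i^-\psi_j^-\eta\sum_{w,w'\in S}
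\frac{\tau(w)\tau(w')}{B(w)B(w')}\;[w-x][w'-y+1]\;
\frac{[w'-w][w+w'-1]}{[w'-w+1][w+w']} .
\]
Subtract the same expression with $x$ and $y$ interchanged. Since
\[
[w-x][w'-y+1]-[w-y][w'-x+1]=[y-x][w'-w+1],
\]
the resulting summand is antisymmetric in $w$ and $w'$, and the sum is zero.
\end{proof}

For $y-x\in\ZZ$ put $B(x,y]=B(x+1)B(x+2)\cdots B(y)$, which is $1$ if $y\le x$.
Note that $B(x,y]=B(-y,-x]$. Telescoping the product shows that, for $y\ge x$,
\begin{equation}\label{tel}
\beta_{x+1}(u)\cdots\beta_y(u)=\frac{[u-x][u+y]}{[u+x][u-y]} .
\end{equation}

\begin{lem}\label{lem:str}
Let $\Pi$ be a set of disjoint pairs $\{i,i'\}$ of positive indices such that
$b_i+b_{i'}\in\ZZ$, and put $\pi(b)=\prod_\Pi B(-b_{i'},b_i]$. Then $A(u)$
preserves the ideal $\pi(b)\Pc$, and each $\psi_j^\pm$ maps it into
$\pi(b-\delta_j)\Pc$.
\end{lem}

\begin{proof}
For $\psi_j^-$ this is clear from \eqref{psi}. For the other operators we may
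assume, by continuity, that $b$ is generic among the points with the given sums
$b_i+b_{i'}$. Let $\eta=\pi(b)B(v_1)\cdots B(v_d)$ with generic $v_s$. By
\eqref{tel}, the effect of $\pi(b)$ on the function $\phi$ of $\eta$ is to replace
$[u-b_i][u-b_{i'}]$ by $[u+b_i][u+b_{i'}]$ for the pairs with $b_i+b_{i'}\ge0$.
So $\phi$ has poles only at the points $v_s$ and $1-v_s$. In Lemma~\ref{lem:res}
these poles contribute terms with the required divisibility. The claim for $A(u)$
follows.

For $\psi_j^+$ there is one more term, which is a scalar multiple of
$\phi(b_j)\,\psi_j^-\eta/B(b_j)$. If $j>0$, then $\phi(b_j)=0$ unless $j$ belongs
to a pair with a positive sum, and in that case $\pi(b)=B(b_j)\pi(b-\delta_j)$. If
$j<0$, then the term is a multiple of $\phi(b_j)\eta$. Here
$\pi(b-\delta_j)=\pi(b)$ unless $-j$ belongs to a pair with a nonnegative sum, and
in that case $\phi(b_j)=0$.
\end{proof}

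For the level $1$ in type $D$ we also need the case $r=0$. Here we set $\Pc=\C$,
$A(u)=[u-b_1]/[2u]$, $\psi_1^-=\psi_{-1}^+=1$ and $\psi_1^+=\psi_{-1}^-=0$. The
relations \eqref{r3} and \eqref{r4} then hold by inspection. With $b_1=l_1$ these
maps agree with \eqref{up} and \eqref{down}.

\subsection{Construction of the basis}

Consider any frame of a level with $r=|I|\ge1$, not necessarily admissible. Choose
$b$ and $C$ so that
\[
\phi_b(u)=f(u)\prod_{i=1}^k[u-m_i]\prod_{i=1}^{k-1}[u+l_i],
\]
with the additional factor $[u+\sigma-1/2]$ in type $B$. This is possible because
$[2u]$ is a constant multiple of $[u]\,[u-\pi\sqrt{-1}/(2\hbar)]$. In types $B$ and
$C$, the number $-l_0$ is one of the coordinates of $b$. Each move of the frame
has the form $b\mapsto b-\delta_j$. Its parameter is $y$ if it replaces an entry
$y$ of the frame by $y-1$, it is $-y$ if it replaces $y$ by $y+1$, and it is $1/2$
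if it changes $\sigma$. In particular, the moves in \eqref{EF} have the parameters
$x_j$ on both levels.

Put $\theta_i=B(l_i,m_i]$ for $1\le i\le k$, and $\theta=\theta_1\cdots\theta_k$.
Let $J\subset\Pc(b)$ be the ideal generated by the elements
\[
B(l_{i-1},m_i]\prod_{s\ne i-1,\,i}\theta_s,\qquad i\in I,
\]
and, in type $D$, also by $B(-m_1,m_2]\,\theta_3\cdots\theta_k$. Define
\[
M=(\theta\Pc+J)/J.
\]
The element $\theta$ and all the generators of $J$ have the form $\pi(b)$ of
Lemma~\ref{lem:str}. Therefore $A(u)$ acts on $M$, every move induces maps
$\psi^\pm:M\to\overline M$, and Proposition~\ref{prop:rel} holds for these maps.
The next two propositions justify the use of the symbols $M$ and $\psi^\pm$ here.

\begin{prop}\label{prop:basis}
If the frame is admissible, then the elements
\[
\xi_\ga=\prod_{i=1}^kB(\ga_i,m_i],
\]
with $\ga$ satisfying \eqref{walls}, form a basis of $M$. If the frame is not
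admissible but is obtained from an admissible one by one move, then $M=0$.
\end{prop}

\begin{proof}
A move changes each difference $\ga_i^+-\ga_i^-$ by at most one. So in both cases
$\ga_i^-\le\ga_i^+$ for all $i\in I$. Put $\pi_i=B(\ga_i^-,\ga_i^+]$. Cutting the
interval into three parts, we find that
$B(l_{i-1},m_i]=\theta_{i-1}\pi_i\theta_i$, where $\theta_0=1$. The only
exception is $i=2$ in type $D$, where we have instead
\[
B(l_1,m_2]=\theta_1B\big(\max\{l_1,m_1\},\ga_2^+\big]\theta_2,\qquad
B(-m_1,m_2]=\theta_1B\big(-\min\{l_1,m_1\},\ga_2^+\big]\theta_2 .
\]
One of the two middle factors is $\pi_2$, and it divides the other. Thus $J$ is
generated by the $\theta\pi_i$, and $M\simeq\Pc/(\pi_i\mid i\in I)$. If the frame
is not admissible, then some $\pi_i$ equals $1$ and $M=0$.

Suppose that it is admissible. The intervals $(\ga_i^-,\ga_i^+]$ are disjoint, and
the arguments $w$ of all the factors $B(w)$ of the $\pi_i$ satisfy $w\ge1/2$. So the
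numbers $[w-\frac12]^2$ are distinct, and any $r$ of these linear forms $B(w)$ are
independent. Hence the origin is the only common zero of the $r$ homogeneous
polynomials $\pi_i$. They form a regular sequence, and
$\dim M=\prod_i(\ga_i^+-\ga_i^-)$, which is the number of solutions of
\eqref{walls}.

Now $\xi_\ga=\theta\prod_{i\in I}B(\ga_i,\ga_i^+]$ whenever all $\ga_i\le\ga_i^+$,
and this element lies in $J$ if some $\ga_i\le\ga_i^-$. Interpolation in the
variable $[t-\frac12]^2$ gives
\begin{equation}\label{lag}
B(t)=\sum_{i\in I}L_i(\ga)B(\ga_i),
\end{equation}
and $B(\ga_i)\xi_\ga=\xi_{\ga-\delta_i}$. So the span of the $\xi_\ga$ in $M$
contains $\theta$ and is stable under multiplication by $\Pc$. It is therefore the
whole of $M$.
\end{proof}

\subsection{Matrix element formulas}

\begin{prop}\label{prop:mat}
For an admissible frame, the maps $\psi^\pm:M\to\overline M$ are given by
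\eqref{up} and \eqref{down}.
\end{prop}

\begin{proof}
During the calculation we define $\xi_\ga$ and $\bar\xi_\ga$ for all $\ga$ as
elements of the field of fractions of $\Pc$, by the rule
$\xi_{\ga-\delta_i}=B(\ga_i)\xi_\ga$. The changed entry $t$ of the list $a$ is of
one of two kinds. Either $t$ is a coordinate of $b$, and then increasing $t$
multiplies $\xi_\ga$ by $B(t+1)=B(-t)$. Or $-t$ is a coordinate of $b$, and then
$\xi_\ga$ does not depend on $t$. In type $D$, the two modified entries are of the
first kind if $l_1\le m_1$ before and after the move, and of the second kind
otherwise. By \eqref{psi}, in all cases
\begin{equation}\label{minus}
\psi^-\xi_\ga=\bar\xi_\ga\quad\text{if } t\mapsto t+1,\qquad
\psi^-\xi_\ga=B(t)\,\bar\xi_\ga\quad\text{if } t\mapsto t-1,
\end{equation}
and the parameter $x$ of the move is $-t$ or $t$, respectively. Together with
\eqref{lag} this gives the formulas for $\psi^-$.

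By \eqref{tel}, the function of the monomial $\xi_\ga$ is
\begin{equation}\label{phig}
\phi(u)=P(u)\,[u+t]\prod_{i\in I}\frac{[u-\ga_i]}{[u+\ga_i]} .
\end{equation}
Apply Lemma~\ref{lem:res}. Its hypothesis holds in types $B$ and $C$, because
$x\ne0$ and all the factors $B(v)$ of $\xi_\ga$ have $v>1$. In type $D$ it holds
after the same small number is added to $l_1$ and $m_1$, and we then pass to the
limit. If $x=-t$, then the only relevant poles of $\phi(w)/([2w][w-x])$ are the
points $-\ga_i$, and the residues are the $R_i$. If $x=t$, then these residues are
multiplied by $[\ga_i-t]/[\ga_i+t]$, and there is a further pole at $w=t$ with the
residue $P(t)\prod_i[t-\ga_i]/[t+\ga_i]$. We have $B(-\ga_i)=B(\ga_i+1)$, and so
$\bar\xi_\ga/B(-\ga_i)=\bar\xi_{\ga+\delta_i}$. This proves \eqref{up}. In the
case $x=t$, the $i$-th residue vanishes if $\ga_i=\ga_i^+$, since $\ga_i^+$ is an
entry of the list $a$. For the other $i$ we expand $B(t)$ by \eqref{lag} at the
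nodes $\ga+\delta_i$ and obtain \eqref{down}.

It remains to check that the terms $\bar\xi_{\ga'}$ may be dropped when $\ga'$
violates \eqref{walls} for the new frame. If $\ga'$ satisfies all the upper
bounds, then $\bar\xi_{\ga'}\in\overline J$. We claim that the other terms have
zero coefficients. In \eqref{up}, an upper bound can fail only if $\ga_i$ equals
one of the unchanged entries of $a$, and then $R_i=0$. In \eqref{down}, the nodes
$\ga$ or $\ga+\delta_i$ satisfy the old upper bounds. So a new one can fail only
if some node, say the $p$-th, equals $t$ and is not lowered. But in this situation
$L_s=\delta_{sp}$, and if $\ga_p=t$ then also $\prod_i[t-\ga_i]=0$.
\end{proof}

We record one more formula. Put $G(u)=g(u)A(u)$. As $f$ divides $\phi_b$,
Lemma~\ref{lem:A} shows that $G(u)$ is a Laurent polynomial in $q^u$. Let $N$ be
the length of the list $a$. By \eqref{A}, the exponents of $q^u$ in $G(u)$ have
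the parity of $N$. By Lemma~\ref{lem:A} and \eqref{phig}, the extreme terms act on
$\xi_\ga$ as scalars:
\begin{equation}\label{G}
G(u)=\varkappa^{-N}\big(q^{Nu-h}+\dots+(-1)^Nq^{h-Nu}\big),\qquad
h=2\sum_{i\in I}\ga_i-\sum_sa_s .
\end{equation}
This is also true for $r=0$. In the notation of \eqref{wt} we have $h=\omega_k+k$
in types $B$, $C$ and $h=\omega_k+k-1$ in type $D$. By \eqref{up} and \eqref{down},
the map $\psi^\pm$ changes $h$ by $\pm1$.

\subsection{Commutation relations}\label{sec:com}

Let $W$ be the space with the basis $\{\zeta_\Lambda\}$, graded by \eqref{wt}.
Define operators $E_k$ and $F_k$ on $W$ by the formulas of
Theorem~\ref{thm:main}. By the last remark they have the weights $\pm\alpha_k$.
We shall verify \eqref{def}.

Call a row $m$ {\it dominant\/} if $0<m_1<m_2<\cdots$ in types $B$, $C$, or
$|m_1|<m_2<\cdots$ in type $D$. A move $j$ of a dominant row
$(m_1,\dots,m_{k-1})$ is {\it forbidden\/} if the new row is not dominant, or if
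$j=0$ and $m_1=1/2$. Otherwise it is {\it allowed}. By \eqref{cj}, the
coefficients $c_j$ of the allowed moves are finite. Both rows of an admissible
frame are dominant, and $\sigma=0$ if one of them begins with $1/2$. Hence
\begin{equation}\label{forb}
\text{a forbidden move never connects two admissible frames, on either level.}
\end{equation}
By Proposition~\ref{prop:basis}, we may therefore take the sums in \eqref{EF} over
all the allowed moves. In checking a relation we need only consider the components
between admissible frames.

\begin{prop}\label{prop:off}
We have $[E_k,F_l]=0$ for $k\ne l$.
\end{prop}

\begin{proof}
Operators which act on different levels commute. For $k\ge2$, the operators $E_k$
and $F_{k+1}$ have only the level $k$ in common. Both act there by maps $\psi^+$.
These correspond to different coordinates of $b$ and commute by \eqref{r1}, unless
both moves change $\sigma_k$, in which case the two products are identical. Each
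coefficient $c_j$ depends on a row which the other operator does not change. So
$[E_k,F_{k+1}]=0$. The same argument with $\psi^-$ gives $[E_{k+1},F_k]=0$. It also
applies to $k=1$ in type $B$, and to the pairs $E_1,F_3$ and $E_3,F_1$ in type $D$.

In type $D$ we have $E_2=-\psi_1^+$ and $F_2=\psi_{-1}^-$ on the level $2$. So
$[E_1,F_2]=[E_2,F_1]=0$ by \eqref{r3}.

In type $C$, the operator $F_1$ is multiplication by $B_0$ and commutes with the
maps $\psi^-$. On the level $1$, formulas \eqref{up} and \eqref{down} read
\[
\psi^+\xi_\ga=-[2\ga]\,\bar\xi_{\ga+1}\quad(l\mapsto l+1),\qquad
\psi^+\xi_\ga=[2l-2\ga]\,\bar\xi_\ga\quad(l\mapsto l-1).
\]
Both maps commute with $E_1$, as one sees by substitution.
\end{proof}

\begin{prop}\label{prop:diag}
We have $[E_k,F_k]=[(\alpha_k,\omega)]$ on $W_\omega$.
\end{prop}

\begin{proof}
Let $k\ge2$ and fix admissible frames of the levels $k$ and $k-1$, with the spaces
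$M$ and $M'$. Primes will refer to the level $k-1$. Let $c_i^{(j)}$ be the value
of $c_i$ after the move $j$. Then
\[
[E_k,F_k]=-\sum_{j,i}c_jc_i^{(j)}\,T_{ij},\qquad
T_{ij}=\psi_i^+\psi_j^-\ot\psi_i^-\psi_j^+-\psi_i^-\psi_j^+\ot\psi_i^+\psi_j^- ,
\]
summed over the paths which consist of an allowed move $j$ followed by an allowed
move $i$.

\smallskip
{\it Step 1: the paths which change the frames.} If $i=j\ne0$, then $T_{ij}=0$ by
\eqref{r3}. Let $i\ne\pm j$, put $x=x_i$, $y=x_j$, and suppose that the final
frames are admissible. Then $x\ne y$, because $x=y$ would mean that
$\{i,j\}=\{0,1\}$ and $m_1=1/2$, so that the final row would not be dominant. The
final frames are reached by two paths. With $Q_{ij}=\psi_i^-\psi_j^+$, relation
\eqref{r2} gives
\begin{equation}\label{T}
T_{ij}=\frac{[x-y+1]}{[x-y]}\,\big(Q_{ji}\ot Q_{ij}-Q_{ij}\ot Q_{ji}\big).
\end{equation}
If one of the paths contains a forbidden move, then by \eqref{forb} both of its
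intermediate spaces are zero. So one of $Q_{ij}$, $Q_{ji}$ vanishes on both $M$
and $M'$, and $T_{ij}=T_{ji}=0$. Otherwise we use the identity
\[
c_jc_i^{(j)}\,\frac{[x-y+1]}{[x-y]}=c_ic_j\,\frac{[x+y]}{[x+y-1]}
\]
between meromorphic functions of $m$, which follows from \eqref{cj}. It shows that
the left-hand side is symmetric in $i$ and $j$. The expression in parentheses in
\eqref{T} is antisymmetric, so the contributions of the two paths cancel.

\smallskip
{\it Step 2: the paths with $i=-j$, as residues.} Put
\[
\Omega(u)=\frac{G(1-u)\ot G'(u)-G(u)\ot G'(1-u)}{D(u)\,D(1-u)},\qquad
D(u)=\prod_j[u-x_j],
\]
where the product is over all moves $j$. This is a rational function of $q^{2u}$,
and $\Omega(1-u)=-\Omega(u)$. Hence its residues at $u$ and $1-u$ are equal.

For the moment, work in $\Pc\ot\Pc'$ and let $m_1,\dots,m_{k-1}$ be generic
complex numbers. By \eqref{r4}, $T_{-j,j}$ is the value at $u=x_j$ of
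\[
\wt A(u)\ot A'(u)-A(u)\ot\wt A'(u)
=\frac{[2-2u]}{[1-2u]}\,\big(A(1-u)\ot A'(u)-A(u)\ot A'(1-u)\big).
\]
For $j\ne0$ we have $c_{-j}^{(j)}=g(1-x_j)[1-2x_j]/\big([2-2x_j]D(1-x_j)\big)$.
For $j=0$ we have $c_0^{(0)}=c_0$, and $[2-2u]/[1-2u]$ is asymptotic to
$1/(2[\frac12-u])$ as $u\to1/2$. Therefore
\begin{equation}\label{resid}
c_jc_{-j}^{(j)}\,T_{-j,j}=\Res_{u=x_j}\Omega(u)\quad(j\ne0),\qquad
c_0^2\,T_{00}=\frac12\Res_{u=1/2}\Omega(u).
\end{equation}

Now return to the given dominant row. For two distinct moves $i$ and $j$, an
equality $x_i=x_j$ or $x_i+x_j=1$ occurs only in the following cases.
\begin{itemize}
\item[(a)] $i,j\ne0$ and $x_i+x_j=1$. Then both moves are forbidden, since each
produces two entries with the same absolute value.
\item[(b)] $\{i,j\}=\{0,1\}$ and $m_1=1/2$ in type $B$. Then both moves are
forbidden.
\item[(c)] $\{i,j\}=\{1,-1\}$ and $m_1=0$ in type $D$. Then both moves are allowed
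or both are forbidden.
\end{itemize}
Let $Z$ be the set of the points $x_j$ and $1-x_j$ for the allowed moves $j$. By
this list, $Z$ contains no such point for a forbidden move. Sum \eqref{resid} over
the allowed moves and write the result as an integral over small circles around
$Z$. Letting the generic row tend to the given one, we obtain
\begin{equation}\label{sumZ}
\sum_{j\text{ allowed}}c_jc_{-j}^{(j)}\,T_{-j,j}
=\frac12\sum_{u\in Z}\Res_u\Omega .
\end{equation}

\smallskip
{\it Step 3: on $M\ot M'$ all the poles of $\Omega$ lie in $Z$.} It suffices to
show that $G(u)$ on $M$ and $G'(u)$ on $M'$ are divisible by the product of the
$[u-x_j]$ over the forbidden moves. The argument is the same on both levels. For a
forbidden move $j$, the maps $\psi_j^\pm$ vanish on $M$ by \eqref{forb}. If
$x_j\ne0$, then $A(x_j)=0$ by \eqref{r4}. This proves the claim except in the cases
(b) and (c), where a double zero is required. In the case (b), relation \eqref{r4}
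also gives $\wt A(1/2)=0$. Together with $A(1/2)=0$, this means that the derivative
of $A(u)$ vanishes at $1/2$. In the case (c), for generic $m_1$ we have on the
polynomial ring
\[
G(\pm m_1)=\pm[2m_1]\,\psi_{\mp1}^-\psi_{\pm1}^+ .
\]
Letting $m_1\to0$, we find that $G(0)=0$ and that the derivative of $G(u)$ at $0$
is a multiple of $\psi_{-1}^-\psi_1^++\psi_1^-\psi_{-1}^+$, which vanishes on $M$.

\smallskip
{\it Step 4: the sum of the residues.} We have $N'=N-2$, and $D(u)$ has $N-1$
factors. By \eqref{G}, as $q^u\to\infty$ the numerator and the denominator of
$\Omega(u)$ are asymptotic to
\[
(-1)^N\varkappa^{2-2N}q^{(N-1)(2u-1)}\big(q^{h-h'-1}-q^{h'-h+1}\big)
\quad\text{and}\quad(-1)^{N-1}\varkappa^{2-2N}q^{(N-1)(2u-1)} .
\]
So $\Omega$ tends to $-\varkappa[h-h'-1]$ as $q^u\to\infty$, and by antisymmetry
to the opposite value as $q^u\to0$. By the residue theorem in the variable
$q^{2u}$, the sum of all the residues of $\Omega$ is the difference of these two
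limits divided by $\varkappa$. Hence \eqref{sumZ} equals $-[h-h'-1]$, and
\[
[E_k,F_k]=[h-h'-1]=[\omega_k-\omega_{k-1}] .
\]

\smallskip
{\it Step 5: the case $k=1$.} In type $D$, take $b_1=-l_{11}$ instead of
$b_1=l_{11}$ on the level $1$. Then the formulas \eqref{EF} for $k=2$ produce $E_1$
and $F_1$. The above calculation applies with $h'=-\omega_1$ and gives
$[\omega_2+\omega_1]$.

In type $C$ we have $\omega_1=2\ga-l-1$, and the claim is the identity
\[
[2\ga-2][2l-2\ga+2]-[2\ga][2l-2\ga]=[2]\,[4\ga-2l-2].
\]

In type $B$ we have $N=2$, and \eqref{G} gives
\begin{equation}\label{Gdiff}
G(1-u)-G(u)=-[1-2u]\,[h-1]=-[1-2u]\,[\omega_1].
\end{equation}
Since $1+[1-2u]=[1-u]\,g(u)$, it follows that
$\wt A(u)-A(u)=-[1-u]\,[\omega_1]$. By \eqref{r4} we get
$[\psi_0^+,\psi_0^-]=-[1/2]\,[\omega_1]$. It remains to note that
$g(1/2)\,[1/2]=1$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. The relations \eqref{def}
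hold on $W$. All the matrix elements are continuous at $\hbar=0$, so these
relations hold for $q=1$ as well.

By \eqref{wt} we have $\omega_k\le\la_{kk}$, with equality only if $\sigma_k=0$
and $\la_{k-1,i}=\la_{ki}$ for all $i<k$. Order the weights lexicographically,
comparing $\omega_n$ first. Then $\la$ is the largest weight of $W$, attained at
the pattern with $\la_{ki}=\la'_{ki}=\la_i$ and all $\sigma_k=0$. The simple roots
are positive for this order, so the corresponding vector is annihilated by all the
$E_k$.

Consider graded modules satisfying \eqref{def}, with no Serre relations imposed.
Among them there is, up to isomorphism, only one irreducible module generated by a
vector of weight $\la$ annihilated by the $E_k$: it is the quotient of the
universal such module by its largest proper graded submodule. This module must be
$V(\la)$. Hence $V(\la)$ is a subquotient of $W$. Since $\dim W=\dim V(\la)$, we
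conclude that $W\simeq V(\la)$. In particular, the Serre relations hold on $W$.
\qed

\section{A basis for the superalgebra $\osp(1|2n)$}\label{sec:osp}

The Lie superalgebra $\osp(1|2n)$ has the same simple roots as $\oa(2n+1)$, with
$\alpha_1=\ve_1$ odd. Weight modules over it, and over $\U_q(\osp(1|2n))$, are
defined as before, with the appropriate Serre relations and with the relation
\eqref{def} for $k=l=1$ replaced by
\begin{equation}\label{anti}
E_1F_1+F_1E_1=[\omega_1]\qquad\text{on } V_\omega .
\end{equation}
Let $0\le\la_1\le\dots\le\la_n$ be integers. For $q=1$ these are the highest weights
of all the finite-dimensional irreducible representations \cite{k}. Denote by
$V^s(\la)$ the irreducible module with highest weight $\la$. The parity of a vector
of weight $\omega$ is that of $\omega_1+\dots+\omega_n$.

\begin{thm}\label{thm:osp}
Suppose that $q$ is not a root of unity or that $q=1$. The module $V^s(\la)$ has a
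basis labelled by the patterns of type $B$ associated with $\la$. The weights and
the action of the generators are given by the type $B$ formulas of
Theorem~\ref{thm:main}, with the functions $f$ and $g$ interchanged:
\[
f(u)=q^u+q^{-u},\qquad g(u)=[u].
\]
\end{thm}

\begin{proof}
Consider the proof of Theorem~\ref{thm:main} in type $B$ for integer $\la_i$.
Apart from Step~5, it uses only two properties of $f$ and $g$: that
$f(u)g(u)=[2u]$, and that for $q\ne1$ the function $f(u)$ is a constant multiple
of $[u-c]$ for some $c$. Both properties still hold. This gives all the relations
except \eqref{anti}. We now have $1-[1-2u]=g(u)f(1-u)$, and so by \eqref{Gdiff}
\[
\wt A(u)+A(u)=f(1-u)\,\frac{G(1-u)-G(u)}{[1-2u]}=-f(1-u)\,[\omega_1].
\]
Put $u=1/2$. Then \eqref{anti} follows from \eqref{r4}, because $f(1/2)g(1/2)=1$.

As before, $V^s(\la)$ is a subquotient of the resulting module. So it is enough to
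know that its dimension equals that of the $\oa(2n+1)$-module with highest weight
$\la$. For $q=1$ this is proved in \cite{rs}. For the other values of $q$ we use
Zhang's correspondence $q\mapsto-q$ \cite{zh}, in the following form. Define linear
forms $e_k$ on $\ZZ^n$ by $e_k(\alpha_l)=(\alpha_k,\alpha_l)$ for $k<l$ and
$e_k(\alpha_l)=0$ for $k\ge l$. On the weight space $\omega$ of $V^s(\la)$,
multiply $E_k$ by $-(-1)^{e_k(\omega)}$ and $F_k$ by
$(-1)^{e_k(\omega)+(\alpha_k,\omega)}$. The new operators satisfy \eqref{def} in
type $B$, with $q$ replaced by $-q$, and they have the same invariant graded
subspaces as the old ones. They therefore define the irreducible
$\U_{-q}(\oa(2n+1))$-module with highest weight $\la$, which has the required
dimension.
\end{proof}

\end{document}
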